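# A short proof that constrained SPE existence in quantitative reachability games is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brihaye, Bruyère, Goeminne, Raskin and van den Bogaard proved that it is PSPACE-complete to decide whether a quantitative reachability game has a subgame perfect equilibrium with costs between given bounds. We give a short, self-contained proof. We read a deadline for each state off an arbitrary equilibrium and use two pigeonhole arguments to round every large deadline up to infinity. A recursive procedure then guesses and checks the remaining deadlines. No fixpoint iteration, counter graph, compactness argument or equilibrium existence theorem is needed.

## 1. Introduction

### The theorem

A *quantitative reachability game* consists of:

- a finite directed graph $(V,E)$ in which every vertex has a successor, with an initial vertex $v_0$;
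- players $1,\dots,n$, and an owner $o(v)$ for each vertex $v$;
- a target set $F_i\subseteq V$ for each player $i$.

We write $m=|V|$. A *play* is an infinite path $\rho_0\rho_1\cdots$. Its *cost* $c_i(\rho)$ for player $i$ is the least $k\ge0$ with $\rho_k\in F_i$, or $\infty$ if there is none. A *history* is a finite path $h$ from $v_0$, and $|h|$ is its number of edges.

A *strategy profile* $\sigma$ assigns to each history a successor of its last vertex. This is the move prescribed to the owner of that vertex. Let $\sigma[h]$ be the play that begins with $h$ and then follows $\sigma$. The *outcome* of $\sigma$ is $\sigma[v_0]$.

The profile is a *subgame perfect equilibrium* (SPE) if no player can gain by deviating alone after any history. That is, $c_i(\pi)\ge c_i(\sigma[h])$ whenever the play $\pi$ extends the history $h$ and all moves made after $h$ by players other than $i$ follow $\sigma$.

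**Theorem** (Brihaye, Bruyère, Goeminne, Raskin, van den Bogaard [1]). *The following problem is PSPACE-complete. Given a quantitative reachability game and vectors $x,y\in(\mathbb N\cup\{\infty\})^n$, is there an SPE whose outcome $\rho$ satisfies $x_i\le c_i(\rho)\le y_i$ for all $i$?*

The number of players is part of the input, and the bounds are written in binary.

### Previous work

SPEs always exist in these games [2]. The problem above was shown decidable in [3] and PSPACE-complete in the 43-page paper [1]. To my knowledge, [1] contains the only proof of the upper bound so far.

Later work treats other objectives. The negotiation function handles parity and mean-payoff games [5, 6], and its weak variant handles weak SPEs in mean-payoff games [7]. The recent historical account in [7] still describes the upper bound for quantitative reachability through the iteration of [1]. The general algorithm of [8] assumes finitely many payoffs and runs in exponential time.

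The proof in [1] labels states by deadlines and tightens them until a fixpoint is reached. Most of its work goes into bounding and computing all the intermediate labelings.

### What is new

The contribution is a simpler proof of the same theorem. It has two new steps.

1. **Rounding at a gap (Section 3).** The deadlines read off any SPE have large multiplicative gaps. Those above a gap can be replaced by $\infty$. This one argument bounds the deadlines, supplies short witnesses, and deals with suprema that are not attained.
2. **Guesses need not agree (Section 4).** The table of deadlines is too large to store, so we guess parts of it afresh whenever they are needed. The pointwise maximum of all the guesses is still a valid certificate.

| In [1] | Here |
|---|---|
| Existence of SPEs [2] and their equivalence with very weak SPEs [3], both imported | Existence is not used, and deviations are handled directly in Lemma 1 |
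| Fixpoint iteration, its termination, and König's lemma (§2) | Not needed |
| Counter graphs, a bound on their cycle-free paths, and a double induction bounding all iterates (§3) | Two pigeonhole arguments (Lemmas 2 and 3) |
| A second double induction computing the iterates and their largest finite values (§4.1) | One guess-and-check recursion |

Several ingredients are borrowed. The extended graph, deadline labelings and recomputation layer by layer come from [1]. Lemma 1 is the usual punishment construction, used in [1] and going back to Abreu [9]. Families of lassos serve as witnesses in [4]. Guessing a labeling instead of computing it is an idea from [5]. Treating large numbers as infinite is in the spirit of Rackoff [10]. The hardness reduction streamlines that of [1, 4].

The proof relies on only two outside results:

- **Savitch's theorem** [11]. Reachability in an $N$-vertex directed graph is decidable in deterministic space $O(\log^2N)$, and NPSPACE = PSPACE.
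- **Hardness of QBF** [12]. Truth of prenex quantified Boolean formulas with a matrix in conjunctive normal form is PSPACE-hard.

## 2. Deadlines

We first record which players are still waiting for their targets. Start from $s_0=(v_0,\{i: v_0\notin F_i\})$ and use the edges
$$(v,A)\to\big(w,\{i\in A: w\notin F_i\}\big)\qquad\text{for }(v,w)\in E.$$
Let $S$ be the set of pairs reachable from $s_0$, called *states*. For $s=(v,A)$ put $A(s)=A$ and $o(s)=o(v)$. The *layer* $S_A=\{s\in S:A(s)=A\}$ has at most $m$ states. The set $A(s)$ can only shrink along a path.

Paths from $v_0$ correspond bijectively to paths from $s_0$, so in Sections 2–4 we work in $S$. Histories start at $s_0$. Plays may start at any state, and $c_i(\rho)$ is the least $k$ with $i\notin A(\rho_k)$, or $\infty$ if there is none. For plays from $s_0$ this is the original cost. For every play,
$$A(\rho_k)=\{i: c_i(\rho)>k\}.\tag{1}$$

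A *deadline function* is a map $\lambda:S\to\mathbb N\cup\{\infty\}$. A play $\rho$ *meets* $\lambda$ if
$$c_{o(\rho_k)}(\rho)\le k+\lambda(\rho_k)\qquad\text{for all }k.\tag{2}$$
Equivalently, each suffix $\rho_k\rho_{k+1}\cdots$ costs the owner of $\rho_k$ at most $\lambda(\rho_k)$. This property is preserved by passing to a suffix and by increasing $\lambda$.

A *threat* for an edge $s\to t$, relative to $\lambda$, is a play $\pi$ from $t$ that meets $\lambda$ and satisfies
$$1+c_{o(s)}(\pi)\ge\lambda(s).$$

**Lemma 1.** *If every edge has a threat relative to $\lambda$, then every play $\rho$ from $s_0$ that meets $\lambda$ is the outcome of an SPE.*

*Proof.* We assign to each history $h$ a *plan* $P_h$, which is a play that starts at the last state of $h$ and meets $\lambda$. Put $P_{s_0}=\rho$. Suppose that $h$ ends in $s$ and that $s\to t$. If $t$ is the second state of $P_h$, let $P_{ht}$ be $P_h$ without its first state. Otherwise let $P_{ht}$ be a threat for $s\to t$.

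Let $\sigma(h)$ be the second state of $P_h$. Then $\sigma$ carries out the plan $P_h$ after each history $h$. In particular, its outcome is $\rho$.

Fix a player $i$ and put $C(h)=c_i(\sigma[h])$. A move that follows $\sigma$ leaves $C$ unchanged. A deviation $s\to t$ by player $i$ does not decrease $C$. Indeed, if $i\notin A(s)$ then the cost of $i$ is already settled, and otherwise
$$C(h)=|h|+c_i(P_h)\le|h|+\lambda(s)\le|h|+1+c_i(P_{ht})=C(ht).$$

Now let $\pi$ extend $h$, with only $i$ deviating after $h$. If $c_i(\pi)=\infty$, then $i$ has not gained. Otherwise $c_i(\pi)=C(g)$ for every long enough prefix $g$ of $\pi$, and $C(g)\ge C(h)$ by the previous paragraph. So $\sigma$ is an SPE. ∎

## 3. Two pigeonhole arguments

A path $\rho_0\cdots\rho_q$ with $\rho_p=\rho_q$ for some $p<q$ defines a play, obtained by repeating the cycle from $p$ to $q$ forever. We call this play a *lasso of length $q$*. All its states occur before position $q$, which has two consequences:

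- Its finite costs are less than $q$.
- It meets $\lambda$ as soon as (2) holds for all $k\le q$, since (2) is weaker at later visits to the same state.

Put
$$K=m+2n,\qquad B=K^{(m+1)(n+1)+1}.$$

The first lemma finds a long stretch of a play in which no waiting player reaches a target. No finite deadline can be pending in the first half of that stretch, so we can close a loop there.

**Lemma 2 (cutting).** *Let $T\ge0$ and $M\ge m$ be integers. Let $\rho$ meet $\lambda$, and suppose that all finite values of $\lambda$ along $\rho$ are at most $M$. Then some lasso $\rho'$ from $\rho_0$, of length at most $T+KM$, meets $\lambda$ and satisfies*
$$c_i(\rho')\ge c_i(\rho)\ \text{ for all } i,\qquad\text{with equality whenever }c_i(\rho)\le T.$$

*Proof.* Consider the $n+1$ disjoint intervals $(a,a+2M]$ with $a=T+2jM$ and $0\le j\le n$. One of them contains none of the $n$ costs $c_i(\rho)$. Fix its left endpoint $a$.

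By (1), the $m+1$ states $\rho_a,\dots,\rho_{a+m}$ lie in one layer. Hence $\rho_p=\rho_q$ for some $a\le p<q\le a+m$. Let $\rho'$ be the resulting lasso. Its length is
$$q\le a+M\le T+(2n+1)M\le T+KM.$$

If $c_i(\rho)\le a$, then $c_i(\rho')=c_i(\rho)$. Otherwise $c_i(\rho)>a+2M>q$, so $c_i(\rho')=\infty$. Since $T\le a$, this proves the claim about costs.

Finally, let $k\le q$ with $\lambda(\rho_k)$ finite, and let $i=o(\rho_k)$. Then
$$c_i(\rho)\le k+\lambda(\rho_k)\le a+2M.$$
By the choice of $a$, we have $c_i(\rho)\le a$. Thus $c_i(\rho')=c_i(\rho)\le k+\lambda(\rho_k)$, so $\rho'$ meets $\lambda$. ∎

**Lemma 3 (rounding).** *The outcome of any SPE meets some $\lambda:S\to\{0,\dots,B,\infty\}$ relative to which every edge has a threat that is a lasso of length at most $B$.*

*Proof.* Let $\sigma$ be an SPE. For a history $h$, let $P_h$ be the suffix of $\sigma[h]$ starting at position $|h|$. Define
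$$\mu(s)=\sup\{c_{o(s)}(P_h): h\text{ is a history ending in }s\}.$$
Every suffix of $P_h$ is again of the form $P_g$, so every $P_h$ meets $\mu$.

*Choosing the gaps.* For each set $A$ of players, consider the $m+1$ disjoint intervals
$$(K^j,K^{j+1}],\qquad (m+1)|A|<j\le(m+1)(|A|+1).$$
Since $|S_A|\le m$, one of them contains no value $\mu(s)$ with $s\in S_A$. Call it $(M_A,KM_A]$. The ranges of $j$ ensure that
$$m\le M_A,\qquad KM_A\le B,\qquad M_{A'}\le M_A\ \text{ whenever }A'\subseteq A.$$
For $s\in S_A$, define
$$\lambda(s)=\begin{cases}\mu(s)&\text{if }\mu(s)\le M_A,\\ \infty&\text{if }\mu(s)>KM_A.\end{cases}$$
Since $\lambda\ge\mu$, every $P_h$ meets $\lambda$. In particular the outcome of $\sigma$ does.

*Finding the threats.* Fix an edge $s\to t$, and let $i=o(s)$ and $A=A(s)$. A finite supremum of natural numbers is attained, so there is a history $h$ ending in $s$ with
$$c_i(P_h)=\lambda(s)\ \text{ if }\lambda(s)<\infty,\qquad c_i(P_h)>KM_A\ \text{ if }\lambda(s)=\infty.$$
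Moreover, $1+c_i(P_{ht})\ge c_i(P_h)$. If $i\notin A$, this holds because the right side is $0$. If $i\in A$, it holds because moving to $t$ after $h$ is not a profitable deviation.

The play $P_{ht}$ visits only layers $S_{A'}$ with $A'\subseteq A$. So all finite values of $\lambda$ along it are at most $M_A$. Lemma 2, with $T=0$ and $M=M_A$, gives a lasso $\pi$ from $t$ that meets $\lambda$, has length at most $KM_A\le B$, and satisfies
$$1+c_i(\pi)\ \ge\ 1+c_i(P_{ht})\ \ge\ c_i(P_h).$$

If $\lambda(s)$ is finite, this says that $\pi$ is a threat. If $\lambda(s)=\infty$, it gives $c_i(\pi)\ge KM_A$. The finite costs of a lasso are less than its length, so $c_i(\pi)=\infty$, and again $\pi$ is a threat. ∎

## 4. Membership in PSPACE

Let $T$ be the largest finite entry of $y$, or $0$ if there is none, and put $L=T+KB$. The number $L$ has polynomially many bits. By Savitch's theorem it suffices to give a nondeterministic polynomial-space algorithm. Any failed check below rejects the whole computation.

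**Lasso$(t)$.** Guess $0\le p<q\le L$ and a vector $c\in\{0,\dots,q-1,\infty\}^n$. Guess a path $t=\rho_0,\dots,\rho_q$ one state at a time, storing only the current state and $\rho_p$. At each position $k$, *look up* a deadline $d$ for $\rho_k$, in the way specified by the caller, and check that
$$A(\rho_k)=\{i:c_i>k\}\qquad\text{and}\qquad c_{o(\rho_k)}\le k+d.$$
Check that $\rho_q=\rho_p$, and return $c$.

The first displayed check ensures that $c$ is the cost vector of the guessed lasso.

**Table$(A)$.**

1. Guess a table $f:S_A\to\{0,\dots,B,\infty\}$.
2. For each edge $s\to t$ with $s\in S_A$, run $c:=\text{Lasso}(t)$ and check that $1+c_{o(s)}\ge f(s)$. To look up a state $r$, use $f(r)$ if $r\in S_A$. Otherwise make a fresh call Table$(A(r))$ and read its entry for $r$.
3. Return $f$.

**Main.**

1. Call Table$(A)$ for every set $A$ of players in turn, discarding the results.
2. Run $c:=\text{Lasso}(s_0)$, looking up each state $r$ by a fresh call Table$(A(r))$.
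3. Accept if $x_i\le c_i\le y_i$ for all $i$.

**Space.** Table$(A)$ makes recursive calls only on proper subsets of $A$, so at most $n+1$ calls to Table are active at once. Each of them, together with its current call to Lasso, stores $O(m)$ states and $O(m+n)$ elements of $\{0,\dots,L,\infty\}$. Listing $S_A$ takes $m$ reachability tests in a graph with $m2^n$ vertices whose edges can be tested in polynomial time. Savitch's algorithm does these tests deterministically in polynomial space. Hence the total space is polynomial.

**If a suitable SPE exists, some computation accepts.** Let $\rho$ be the outcome of such an SPE, and take $\lambda$ from Lemma 3. In every call to Table, guess the restriction of $\lambda$ and the threats given by that lemma.

In Main, guess the lasso $\rho'$ obtained from $\rho$ by Lemma 2, with $M=B$ and the present $T$. It has length at most $L$ and meets $\lambda$. For every $i$ we have $c_i(\rho')\ge c_i(\rho)\ge x_i$. If $y_i$ is finite, then $c_i(\rho)\le y_i\le T$, so $c_i(\rho')=c_i(\rho)\le y_i$. All checks therefore succeed.

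**If some computation accepts, a suitable SPE exists.** Fix an accepting computation. Different calls may have guessed different tables for the same layer. Let $\lambda(s)$ be the *largest* value given to $s$ by any table in the computation. Step 1 of Main ensures that this is defined for every state.

Every look-up of a state $r$ returned a value at most $\lambda(r)$. Hence every lasso guessed in the computation meets $\lambda$.

Given an edge $s\to t$, choose a call to Table whose table has $f(s)=\lambda(s)$. The lasso $\pi$ guessed for this edge in that call satisfies $1+c_{o(s)}(\pi)\ge\lambda(s)$, so it is a threat relative to $\lambda$.

By Lemma 1, the lasso guessed in step 2 of Main is the outcome of an SPE. Step 3 checked that its costs lie within the bounds.

This proves membership in PSPACE.

## 5. PSPACE-hardness

Let $\psi=Q_1z_1\cdots Q_\ell z_\ell\,(C_1\wedge\dots\wedge C_r)$ be a quantified Boolean formula with $r\ge1$ clauses. We build a game with players $\exists,\forall,1,\dots,r$.

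The vertices are $u_1,\dots,u_{\ell+1}$, the $2\ell$ literals, the $r$ clauses, and two sinks $\top,\bot$ with self-loops. The initial vertex is $u_1$, and the moves are as follows.

- At $u_k$, for $k\le\ell$, player $Q_k$ moves to $z_k$ or $\neg z_k$. Both lead to $u_{k+1}$.
- At $u_{\ell+1}$, player $\forall$ moves to a clause $C_j$.
- At $C_j$, player $j$ moves to $\top$ or $\bot$.

Literals and sinks have a single successor, and their owners are arbitrary. The targets are
$$F_\exists=\{\top\},\qquad F_\forall=\{\bot\},\qquad F_j=\{\text{literals of }C_j\}\cup\{\bot\}.$$
Every play from $u_1$ enters a sink at time $D=2\ell+2$. The only constraint we impose is $c_\exists\le D$, which says that the outcome reaches $\top$. The construction takes polynomial time.

The moves up to the choice of a clause form the usual *evaluation game* between $\exists$ and $\forall$. Player $\exists$ wins it if the chosen literals satisfy the chosen clause. In this finite game, $\exists$ has a winning strategy if $\psi$ is true, and $\forall$ has one if $\psi$ is false.

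**Suppose $\psi$ is true.** Let $\exists$ and $\forall$ use strategies for the evaluation game that are optimal after every history, obtained by backward induction. Let player $j$ move to $\top$ exactly when the chosen literals satisfy $C_j$.

Given these clause strategies, the winner of the evaluation game pays $D$ and the loser pays $\infty$. So neither $\exists$ nor $\forall$ can gain by deviating after any history. Player $j$ has a choice only at $C_j$. There, either the clause is satisfied and the cost of $j$ is already settled, or it is not and $\bot$ is the better move. The profile is thus an SPE, and its outcome reaches $\top$.

**Suppose $\psi$ is false.** In any SPE, player $j$ moves from an unsatisfied clause $C_j$ to $\bot$, since this costs $D$ rather than $\infty$. So $\forall$ can force $\bot$ by playing a winning strategy of the evaluation game. This deviation cannot be profitable, so the outcome of the SPE already reaches $\bot$ and violates the constraint.

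Hence $\psi$ is true if and only if the game has an SPE satisfying the constraint. This completes the proof of the theorem. ∎
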